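\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,tikz}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cp}{\mathbb{CP}^2}
\newcommand{\cpb}{\overline{\mathbb{CP}}{}^2}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Int}{\operatorname{int}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Theorem 1.1}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\title{Surface Corks from Braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zhang proved that an infinite family of exotic tori in the elliptic surface $E(n)$, obtained from a fiber by rim surgery, arises by repeatedly regluing one 4-ball that meets the fiber in two annuli. We give a short proof. The ball is $S^1\times B^3$ together with a canceling 2-handle, and the regluing map is the restriction of an explicit diffeomorphism of the ball, which adds a full twist to a 3-braid. The same construction realizes rim surgery on the fiber with any knot.
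\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec: intro}

A \textit{cork twist} changes a smooth 4-manifold by cutting out a compact, contractible piece and gluing it back with a different boundary identification. Akbulut \cite{Akb91} discovered that this can change the diffeomorphism type. By \cite{CFHS96, Mat96}, one twist by an involution suffices to pass between any two homeomorphic, closed, simply-connected smooth 4-manifolds. Gompf \cite{Gom17} later found a cork whose iterated twists yield infinitely many diffeomorphism types.

Surfaces in a fixed 4-manifold $X$ can be exotic as well: the pairs $(X,F_1)$ and $(X,F_2)$ may be homeomorphic without being diffeomorphic. The basic source of examples is Fintushel--Stern rim surgery \cite{FS97}. Zhang \cite{Zha26} introduced \textit{surface corks} in order to relate such pairs by cork twists. Our purpose is to give a simpler proof of the main theorem of that paper.

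\begin{theorem}[{\cite[Theorem 1.2]{Zha26}}]\label{thm: main}
For every $n\geq 1$, a regular fiber $F\subset E(n)$ has an infinite order transverse surface $\Z$-cork that is diffeomorphic to $B^4$ and meets $F$ in two annuli.
\end{theorem}

The precise form, stated and proved in Section~\ref{sec: construct}, also says that the cork is ambiently extendible and that its twists are the rim surgeries with the twist knots.

Zhang's proof adapts Gompf's and takes place in the knot exterior. It starts from $I\times\Sigma\times S^1$, for a punctured torus $\Sigma$, attaches three 2-handles, and drills out two disks. The result is shown to be contractible using homology and immersed dual spheres. It is then recognized as $B^4$ by computing framings and simplifying a surgery diagram on the Borromean rings. Finally, the boundary map is extended by Hatcher's theorem.

We work with the knot rather than its exterior. Rim surgery replaces an annulus of $F$ by $S^1\times J$, for a knotted arc $J$ in a solid cylinder. For a twist knot, $J$ is a 3-braid with a cap at each end. Cut the cylinder just before the right-hand cap. The part to the left is a 3-ball $B$ containing two arcs, and rotating a disk in the cut adds twists to the knot. Thus $S^1\times B$ has every property we want except contractibility, and one vanishing cycle turns it into a 4-ball. The argument requires no drilling, framing computation or surgery diagram, and the boundary map extends because it is defined as a restriction. As in \cite{Zha26}, the fact that the rim-surgered surfaces are exotic is quoted from Fintushel and Stern.

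Several of the ingredients have appeared before. The description of rim surgery by knotted arcs comes from \cite{FS97, Kim06}. Gompf \cite{Gom17} had the idea of generating the twist knots by regluing with $\id_{S^1}\times(\text{Dehn twist})$. Our 2-handle is the one called $h_0$ in \cite{Gom17, Zha26}, and its cancellation is the last step in Zhang's identification of the ball. Finashin \cite{Fin02} knotted surfaces inside a copy of $S^1\times B^3$ meeting them in two annuli. Tange \cite{Tan15} obtained knot surgeries with 2-bridge knots by regluing a single noncontractible piece. Ren and Zhan \cite{RZ26} confine rim surgery to a 4-ball in their study of Khovanov homology. What we contribute is the choice of the piece $S^1\times B$, which makes the rest of the earlier construction unnecessary.

Section~\ref{sec: defs} recalls Zhang's definitions, and Section~\ref{sec: rim} describes the exotic family in terms of braids. Theorem~\ref{thm: main} is proved in Section~\ref{sec: construct}. The last two sections are not needed for the proof: Section~\ref{sec: link} identifies the link in which the surface meets the boundary of the ball, and Section~\ref{sec: further} treats arbitrary knots.

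\section{Transverse Surface Corks and Related Terms}\label{sec: defs}

The terminology here is that of \cite[Section 2]{Zha26}. Manifolds and embeddings are smooth.

Let $F$ be a closed surface in a closed 4-manifold $X$. Let $C\subset X$ be a compact, contractible, codimension-zero submanifold with $\partial C$ transverse to $F$, and let $f$ be a diffeomorphism of $\partial C$ fixing $F\cap\partial C$ pointwise. Set
\[
X_f=(X-\Int C)\cup_f C,
\]
where $x\in\partial C$ is glued to $f(x)\in\partial(X-\Int C)$. The two parts of $F$ join to form a surface in $X_f$, which we still call $F$.

\begin{definition}[Transverse Surface Cork]
The pair $(C,f)$ is a \textbf{transverse surface cork} for $(X,F)$ if $X_f$ is diffeomorphic to $X$, while $(X_f,F)$ is homeomorphic but not diffeomorphic to $(X,F)$. It is \textbf{annular} if $C\cap F$ is a disjoint union of annuli, and \textbf{ambiently extendible} if $f$ is the restriction of a diffeomorphism of $C$.
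\end{definition}

\begin{definition}[Surface $\Z$-Cork]
If $(C,f^k)$ is a transverse surface cork for every $k\neq0$, then $(C,f)$ is an \textbf{infinite order transverse surface $\Z$-cork}. Its embedding is \textbf{$\Z$-effective} if no two of the pairs $(X_{f^k},F)$, $k\in\Z$, are diffeomorphic.
\end{definition}

\section{Rim Surgery and the Twist Knot Family}\label{sec: rim}

\subsection{Rim surgery with knotted arcs}\label{sec: arcs}
Let $F\subset X$ be an oriented surface in an oriented 4-manifold, with closed tubular neighborhood $\nu(F)$. Let $\alpha\subset F$ be a non-separating simple closed curve, with annular neighborhood $\alpha\times I\subset F$, where $I=[-2,2]$. Choose any trivialization
\[
\nu(\alpha):=\nu(F)|_{\alpha\times I}=\alpha\times I\times\D^2 .
\]
In these coordinates, $F$ is $\alpha\times I\times\{0\}$ and $\partial\nu(F)$ is $\alpha\times I\times\partial\D^2$.

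Given an oriented knot $K$, tie it into the axis $I\times\{0\}$, away from the endpoints, to obtain an arc $J\subset I\times\D^2$. \textit{Rim surgery} with $K$ produces the surface
\[
F_K=\bigl(F-\nu(\alpha)\bigr)\cup(\alpha\times J)\subset\Int\nu(F).
\]
Crossing an isotopy of $J$ with $\alpha$ shows that $F_K$ is independent of the choice of $J$, up to ambient isotopy. This standard description agrees with the one by knot surgery on a rim torus, which is used in \cite{Zha26}; see \cite[Lemma 2.4]{Kim06}.

We quote the theorem of Fintushel and Stern with the weaker conclusion given in their addendum.

\begin{theorem}[\cite{FS97, FS05}; see also \cite{Kim06, Sun15}]\label{thm: FS}
Suppose that $X$ is closed, simply-connected and symplectic, and that $F$ is a symplectic surface of positive genus with $F\cdot F\geq0$ and $\pi_1(X-F)=1$. Then every $(X,F_K)$ is homeomorphic to $(X,F)$. If $(X,F_K)$ and $(X,F_{K'})$ are diffeomorphic, then the symmetrized Alexander polynomials of $K$ and $K'$ have the same nonzero coefficients, counted with multiplicity.
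\end{theorem}

\subsection{The surfaces \texorpdfstring{$F_k$}{Fk}}\label{sec: family}
Choose interior points $x_1,x_2,x_3$, in this order, on a diameter $d$ of $\D^2$. Write $\sigma_i^2$ for the right-handed full twist of the strands at $x_i$ and $x_{i+1}$. For $k\in\Z$, let $J_k\subset I\times\D^2$ be the arc of Figure~\ref{fig: arc}, which consists of:
\begin{itemize}
\item over $[-2,-1]$, disjoint arcs in $I\times d$ joining $(-2,0)$ to $(-1,x_3)$ and $(-1,x_1)$ to $(-1,x_2)$;
\item over $[-1,0]$, the 3-braid $\sigma_2^{-2}$;
\item over $[0,1]$, the 3-braid $\sigma_1^{2k}$, taken to be three straight strands when $k=0$;
\item over $[1,2]$, disjoint arcs in $I\times d$ joining $(1,x_2)$ to $(1,x_3)$ and $(1,x_1)$ to $(2,0)$.
\end{itemize}
All strands are parallel to $I$ near the integer levels.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=2.2cm,y=0.7cm]
\fill[gray!15] (-2,-1.8) rectangle (1,1.8);
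\draw (-2,-1.8) rectangle (2,1.8);
\draw[dashed] (1,-1.8)--(1,1.8);
\draw[very thick,rounded corners=6pt]
 (-2,0)--(-1.7,0)--(-1.7,-1)--(1.4,-1)--(1.4,0)--(-1.4,0)--(-1.4,1)--(1.7,1)--(1.7,0)--(2,0);
\draw[fill=white] (-0.8,-1.3) rectangle (-0.2,0.3);
\node at (-0.5,-0.5) {$-1$};
\draw[fill=white] (0.2,-0.3) rectangle (0.8,1.3);
\node at (0.5,0.5) {$k$};
\node at (-1.8,1.3) {$B$};
\node at (1.13,1.3) {\small $x_1$};
\node at (1.13,0.3) {\small $x_2$};
\node at (1.13,-0.7) {\small $x_3$};
\foreach \s in {-2,-1,0,1,2} \node[below] at (\s,-1.8) {\small $\s$};
\end{tikzpicture}
\caption{The arc $J_k$. The boxes count right-handed full twists. The shaded region is the 3-ball $B=[-2,1]\times\D^2$.}
\label{fig: arc}
\end{figure}

Closing up $J_k$ gives the usual two-box diagram of the twist knot $K_k=\kappa(k,-1)$ of \cite{Gom17, Zha26}, whose Alexander polynomial is $-kt+(2k+1)-kt^{-1}$. Let $F_k$ be the surface obtained by rim surgery with the arc $J_k$.

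\begin{corollary}\label{cor: family}
Let $F$ be a regular fiber of $E(n)$, $n\geq1$. Then $F_0$ is ambiently isotopic to $F$. The pairs $(E(n),F_k)$, $k\in\Z$, are all homeomorphic, and no two are diffeomorphic.
\end{corollary}

\begin{proof}
In $J_0$, turning the right-hand cap undoes $\sigma_2^{-2}$, so $J_0$ is unknotted. The fiber is a symplectic torus of square zero with simply-connected complement \cite[Section 3.1]{GS99}, so Theorem~\ref{thm: FS} applies. The absolute values of the coefficients of $\Delta_{K_k}$ sum to $|4k+1|$, and this number determines the integer $k$.
\end{proof}

\section{Constructing the Surface Cork}\label{sec: construct}

From now on, unless stated otherwise, $X=E(n)$ with $n\geq1$, and $F$ is a regular fiber.

\subsection{A vanishing disk}
The standard Lefschetz fibration on $X$ has the two circle factors $a,b$ of $F=S^1\times S^1$ as vanishing cycles \cite[Section 8.2]{GS99}. For Theorem~\ref{thm: main} as stated in the introduction, one may simply take $\alpha=a$. The following standard fact lets us use any $\alpha$.

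\begin{lemma}\label{lem: disk}
For each non-separating simple closed curve $\alpha\subset F$, there is a properly embedded disk $D\subset X-\Int\nu(F)$ whose boundary is a section of the circle bundle $\partial\nu(F)$ over $\alpha$.
\end{lemma}

\begin{proof}
For $\alpha=a$, take the core of a Lefschetz 2-handle. By uniqueness of tubular neighborhoods, the set of curves having such a disk is invariant under diffeomorphisms of $(X,F)$, and in particular under isotopy in $F$. Drag the point under $F$ around a loop, by an isotopy of the base supported in the regular values. Lifting this isotopy to $X$ gives a diffeomorphism of $(X,F)$ that acts on $F$ by the monodromy of the loop. The monodromies include the Dehn twists about $a$ and $b$. These generate $SL(2,\Z)$, which is transitive on isotopy classes of non-separating curves.
\end{proof}

\subsection{The precise statement}

\begin{maintheorem}[Precise form]
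Define the surfaces $F_k\subset X$ using any non-separating curve $\alpha\subset F$ and any trivialization of $\nu(\alpha)$. Then $(X,F)$ has an ambiently extendible, infinite order transverse surface $\Z$-cork $(\C,f)$ such that:
\begin{enumerate}
\item $\C$ is diffeomorphic to $B^4$;
\item $\C$ meets $F$ transversely in two annuli;
\item $(X_{f^k},F)$ is diffeomorphic to $(X,F_k)$ for every $k\in\Z$.
\end{enumerate}
In particular, the cork is annular and its embedding is $\Z$-effective.
\end{maintheorem}

\subsection{The construction in three steps}

\begin{proof}
Since $(X,F)\cong(X,F_0)$, it is enough to construct the cork for $(X,F_0)$. We keep the neighborhood $\nu(F)$ and the coordinates of Section~\ref{sec: arcs}.

\medskip
\noindent\textbf{Step 1: The ball.}
Put
\[
B=[-2,1]\times\D^2,\qquad Y=\alpha\times B\subset\nu(F).
\]
Let $D$ be the disk of Lemma~\ref{lem: disk}. Its boundary has the form
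\[
\partial D=\{(\theta,0,q(\theta)):\theta\in\alpha\}
\]
for some map $q:\alpha\to\partial\D^2$. Let $h$ be a closed tubular neighborhood of $D$ in $X-\Int\nu(F)$, so thin that $h\cap\nu(F)$ lies in $\alpha\times(-1,1)\times\partial\D^2\subset\partial Y$. Then $h$ is a 2-handle attached to $Y$ along $\partial D$, and we define
\[
\C=Y\cup h.
\]
Now $Y\cong S^1\times B^3$ is a 0-handle with one 1-handle, whose belt sphere is $\{\theta\}\times\partial B$. The circle $\partial D$ crosses this sphere transversely in exactly one point. Hence $h$ cancels the 1-handle, whatever its framing, and $\C\cong B^4$.

The corners of $\C$ all lie in $\partial\nu(F)$. They are therefore disjoint from the surfaces $F_k$ and from the support of the map $\Phi$ below, and rounding them affects nothing that follows.

\medskip
\noindent\textbf{Step 2: The two annuli.}
Every $F_k$ lies in $\Int\nu(F)$ and so misses $h$. Therefore
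\[
\C\cap F_k=\alpha\times(B\cap J_k).
\]
The arc $J_k$ is transverse to $\partial B$, and $B\cap J_k$ consists of two arcs: one from $(-2,0)$ to $(1,x_3)$, and one from $(1,x_1)$ to $(1,x_2)$. In particular, $\C$ meets $F_0$ transversely in two annuli. Note also that $F_k=F_0$ outside $\Int\C$.

\medskip
\noindent\textbf{Step 3: The twist.}
Choose a closed round disk $U\subset\Int\D^2$ that has $x_1,x_2$ in its interior and misses $x_3$. Let $\rho_t$, $t\in\mathbb R$, be the flow on $\D^2$ that rotates $U$ through the angle $2\pi t$, with the angular speed damped to zero across a thin collar outside $U$ that misses $x_3$ and $\partial\D^2$. Then $\rho_1$ is a Dehn twist supported in this collar, so it is the identity near $x_1,x_2,x_3$.

Choose a smooth nondecreasing function $\lambda:[-2,1]\to[0,1]$ that equals $0$ near $[-2,0]$ and equals $1$ near $1$. Define a diffeomorphism of $Y$ by
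\begin{equation}\label{eq: Phi}
\Phi(\theta,s,x)=\bigl(\theta,s,\rho_{\lambda(s)}(x)\bigr).
\end{equation}
It is the identity near $\alpha\times[-2,1]\times\partial\D^2$, so it extends by the identity on $h$ to a diffeomorphism $\Phi$ of $\C$. Set
\[
f=\Phi|_{\partial\C}.
\]
This map is $\id_\alpha\times\rho_1$ on the face $\alpha\times\{1\}\times\D^2$ and is the identity on the rest of $\partial\C$. Hence it is the identity near $F_0\cap\partial\C$.

The power $\Phi^k$ is given by \eqref{eq: Phi} with $\rho_{k\lambda(s)}$ in place of $\rho_{\lambda(s)}$. In each slice $\{\theta\}\times B$, it fixes the part of $J_0$ over $[-2,0]$. Over $[0,1]$, it fixes the third strand and winds the first two $k$ full turns around each other, producing the braid $\sigma_1^{2k}$. Taking this representative of $\sigma_1^{2k}$ in the definition of $J_k$, we get
\[
\Phi^k(\C\cap F_0)=\C\cap F_k .
\]
Since $\Phi^k$ restricts to the gluing map $f^k$, and $F_k=F_0$ outside $\Int\C$, the map
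\[
\id\cup\,\Phi^k:\ (X-\Int\C)\cup_{f^k}\C\longrightarrow(X-\Int\C)\cup_{\id}\C=X
\]
is a diffeomorphism of pairs $(X_{f^k},F_0)\to(X,F_k)$.

\medskip
This proves (1)--(3), and shows that $X_{f^k}\cong X$ for all $k$. By Corollary~\ref{cor: family}, the pairs $(X_{f^k},F_0)$ are all homeomorphic and no two are diffeomorphic. So $(\C,f)$ is an infinite order transverse surface $\Z$-cork with a $\Z$-effective embedding. It is ambiently extendible because $f$ is the restriction of $\Phi$.
\end{proof}

\begin{remark}
The proof applies unchanged to any pair $(X,F)$ satisfying the hypotheses of Theorem~\ref{thm: FS}, provided that $\alpha$ has a disk as in Lemma~\ref{lem: disk}. We do not claim that our embedded ball is the same as the one in \cite{Zha26}.
\end{remark}

\section{The Boundary Link}\label{sec: link}

The link $L=F_0\cap\partial\C$ can be read off from the construction. Take $\alpha=a$, with the trivialization given by the fibration. Then $q$ is constant, and the Lefschetz handle $h$ has framing $-1$ relative to the product framing. So $\partial\C$ is obtained from the trivial circle bundle $\alpha\times\partial B\to\partial B$ by $(-1)$-surgery on one fiber. The result is a circle bundle over $S^2$ of Euler number $\pm1$, that is, a Hopf fibration of $S^3$.

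The link $L$ consists of the fibers over the four points of $J_0\cap\partial B$. It is therefore the $(4,4)$-torus link, up to mirror image. The map $f$ is a twist along the Heegaard torus $\alpha\times\{1\}\times\partial U$, which has two components of $L$ on each side.

\section{Further Results and a Question}\label{sec: further}

The last question in \cite[Section 7]{Zha26} asks whether exotic surfaces with simply-connected complements are always related by a transverse surface cork that is a 4-ball, or by one that meets the surface in planar pieces. Using more strands, we can achieve both for any rim surgery on the fiber.

\begin{theorem}\label{thm: all knots}
Fix $\alpha\subset F\subset X=E(n)$, a trivialization of $\nu(\alpha)$, and an integer $m\geq2$. There is a 4-ball $\C_m\subset X$, meeting $F$ transversely in $m$ annuli, with the following property. For every knot $K$ of bridge number at most $m$, some diffeomorphism of $\C_m$ restricts to a boundary map $f$ that fixes $F\cap\partial\C_m$ pointwise and satisfies $(X_f,F)\cong(X,F_K)$. If $\Delta_K\neq1$, then $(\C_m,f)$ is an ambiently extendible annular surface cork.
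\end{theorem}

\begin{proof}
Take points $x_1,\dots,x_{2m-1}$ in order on $d$. For a pure braid $\beta$ on these points, form an arc $J(\beta)$ as in Section~\ref{sec: family}, with straight strands over $[-1,0]$ and with $\beta$ over $[0,1]$. On the left, join $x_{2i-1}$ to $x_{2i}$ for $1\leq i<m$, and join $x_{2m-1}$ to $(-2,0)$. On the right, join $x_{2i}$ to $x_{2i+1}$ for $1\leq i<m$, and join $x_1$ to $(2,0)$. The closure of $J(1)$ is an unknot in $m$-bridge position. It meets the bridge sphere in the points $x_i$ and in one more point $\infty$, on the closing arc.

We claim that $K$ is the closure of some $J(\beta)$. Put $K$ in $m$-bridge position. Label its intersections with the bridge sphere $\infty,x_{2m-1},\dots,x_1$ in order along $K$, starting where $K$ enters the left ball. Any matching of the oriented strings of two trivial tangles is realized by an orientation-preserving diffeomorphism. Hence $K$ is obtained by regluing the two tangles of our unknot with an orientation-preserving diffeomorphism of the sphere that fixes all $2m$ points. After an isotopy fixing these points, this diffeomorphism is supported in $\Int\D^2$. It is then given by a pure braid $\beta$, which proves the claim.

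Identify $F$, by an ambient isotopy, with the surface defined by $J(1)$. The ball of Step 1 meets this surface in $m$ annuli, as in Step 2; call it $\C_m$. Choose an isotopy $\rho_t$, $0\leq t\leq1$, of $\D^2$ that starts at the identity, is fixed near $\partial\D^2$, traces out $\beta$, and has $\rho_1=\id$ near every $x_i$. As in Step 3, formula \eqref{eq: Phi} defines a diffeomorphism of $\C_m$ whose boundary map $f$ satisfies $(X_f,F)\cong(X,F_K)$. The last assertion follows from Theorem~\ref{thm: FS}.
\end{proof}

\begin{remark}
Zhang's other existence result \cite[Theorem 1.1]{Zha26} concerns \textit{exterior} surface $\Z_2$-corks, for which $C\cap F=\varnothing$ and $f$ is an involution. It is deduced there from a relative cork theorem. For completeness, we note that it also follows from the closed cork theorem by the method of \cite{AKMR15}; no new idea is involved.

For $r\geq1$, the manifolds $M=E(2)\#r\cpb$ and $M'=3\cp\#(19+r)\cpb$ are homeomorphic \cite{Fre82}, and their Seiberg--Witten invariants distinguish them. By \cite{CFHS96, Mat96}, we have $M'\cong M_\tau$ for a cork $(C,\tau)$ with $\tau^2=\id$. Form $W=M\#\cp$ away from $C$, and let $S$ be a projective line in the new summand. Then $W_\tau\cong W$, because $E(2)\#\cp\cong4\cp\#19\cpb$ \cite{Moi77}. The pairs $(W,S)$ and $(W_\tau,S)$ are homeomorphic, since $\tau$ extends to a homeomorphism of $C$ \cite{Fre82}. They are not diffeomorphic, since blowing down $S$ gives $M$ and $M'$ respectively.
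\end{remark}

Our method gives nothing for $m=1$, since the only 1-bridge knot is trivial. This leaves the following question.

\begin{question}
Can the family $\{(E(n),F_k)\}_{k\in\Z}$ be realized by the twists of a 4-ball that meets $F$ in a single annulus?
\end{question}

\end{document}
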